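# Sharp higher-order Cheeger inequalities for p-Laplacians and Lovász extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every $p\ge1$, the optimal dependence on $k$ in the Cheeger inequality between the $k$-way Cheeger constant $h_k$ of a graph and the $k$-th variational eigenvalue $\lambda_{k,p}$ of its $p$-Laplacian. The largest possible ratio $h_k/\lambda_{k,p}^{1/p}$ has order $\sqrt{\log k}$ for each fixed $p>1$, and order $\log k$ for $p=1$. The case $p=1$ proves a conjecture of Zhang, with $\log k$ in place of the conjectured $k^2$. For Lovász extensions of arbitrary symmetric submodular functions, the optimal order is $k$.

## 1. Introduction

A *graph* is a finite set $V$ with symmetric edge weights $w_{xy}\ge0$ and vertex weights $\mu_x>0$ such that $\sum_{y\ne x}w_{xy}\le\mu_x$. This includes the usual choice $\mu=\deg$. Induced subgraphs keep their vertex weights. Write $F(S)=w(S,V\setminus S)$. The $k$-way Cheeger constant is

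$$h_k=\min_{S_1,\dots,S_k\text{ disjoint, nonempty}}\ \max_i\frac{F(S_i)}{\mu(S_i)}.$$

Orient each edge $e=xy$ arbitrarily, and put $\nabla_ef=f(x)-f(y)$ and $\mathcal E_p(f)=\sum_ew_e|\nabla_ef|^p$. Norms $\|\cdot\|_p$ refer to $\mu$.

The *genus* $\gamma(\Sigma)$ of a compact symmetric set $\Sigma\not\ni0$ is the least $n$ for which there is an odd continuous map $\Sigma\to\mathbb R^n\setminus\{0\}$. It is subadditive under unions, it does not decrease under odd continuous maps, and $\gamma(S^{n-1})=n$. The variational eigenvalues of the $p$-Laplacian are

$$\lambda_{k,p}=\inf_{\gamma(\Sigma)\ge k}\ \max_{f\in\Sigma}\frac{\mathcal E_p(f)}{\|f\|_p^p}.$$

For $p=2$ these are the ordinary Laplacian eigenvalues. Throughout, $2\le k\le|V|$, and $c,C$ denote positive absolute constants.

### Previous results

Hein–Bühler [HB] and Chang [Ch] proved $\lambda_{2,1}=h_2$. Jost and Zhang [JZ] extended this identity to pairs of Lovász extensions, as part of a program of reading combinatorial quantities from nonlinear spectra. The natural question is how well the higher eigenvalues determine $h_k$.

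For $p=2$, Lee, Oveis Gharan and Trevisan [LOT] proved $h_k\le Ck^2\sqrt{\lambda_{k,2}}$. They and Louis, Raghavendra, Tetali and Vempala [LRTV] obtained the factor $\sqrt{\log k}$ when only $ck$ sets are required. Li [Li] recently proved the sharp bound $h_k\le C\sqrt{\lambda_{k,2}\log k}$, improving a factor $(\log k)^{3/2}$ from Lau's book manuscript.

Much less was known for $1\le p<2$. The inequalities of [TH, CSZ], and of [LM] for submodular hypergraphs, bound only $h_j$, where $j$ is the number of nodal domains of an eigenfunction. Zhang [Z] proved $\lambda_{k,p}\ge ch_k^2/k^4$. His monotonicity theorem combined with [Li] improves this to $ch_k^2/\log k$, which still involves $h_k^2$ instead of $h_k^p$. Zhang conjectured that the $k$-th min-max eigenvalue of the 1-Laplacian is at least $h_k/(Ck^2)$ [Z, after Theorem 1.4].

### New results

**Theorem 1.** Every graph satisfies

$$\text{(a)}\quad \lambda_{k,1}\le h_k\le100\,(\log_2k)\,\lambda_{k,1},$$

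$$\text{(b)}\quad h_k\le C\,\frac{p^2}{p-1}\,\sqrt{\log k}\ \lambda_{k,p}^{1/p}\qquad(1<p<\infty).$$

The upper bound in (a) and the range $1<p<2$ of (b) are new. For $p\ge2$, (b) also follows from [Li] and [Z]. Our proof does not use those results, so it includes a new proof of Li's theorem.

Both orders in $k$ are optimal. In particular, the order changes at $p=1$.

**Theorem 2.**

(a) For every $m\ge2$ there is a graph with at least $m$ vertices such that $h_k\ge\frac1{630}(\log k)\,\lambda_{m,1}>0$ for all $2\le k\le m$.

(b) For every $p>1$ and $k\ge 2$ there is a graph with $h_k\ge\frac15\sqrt{\log k}\,\lambda_{k,p}^{1/p}>0$.

Part (a) is new. It shows that the factor $\log k$ is needed even if the eigenvalue index is arbitrarily larger than $k$. Part (b) is a variant of the noisy hypercube example in [LOT].

The last theorem concerns the setting of [JZ]. For a set function $A$ with $A(\varnothing)=0$, let

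$$A^L(f)=\int_0^\infty\big[A(\{f>t\})+A(\{f<-t\})\big]\,dt.$$

This is the disjoint-pair Lovász extension of $(S,T)\mapsto A(S)+A(T)$. For set functions $F,\mu$, define $h_k$ as above, and put $\lambda_k=\inf_{\gamma(\Sigma)\ge k}\max_\Sigma F^L/\mu^L$. For a graph, $F^L=\mathcal E_1$ and $\mu^L=\|\cdot\|_1$, so $\lambda_k=\lambda_{k,1}$.

**Theorem 3.** Let $F$ be submodular, with $F(\varnothing)=0$ and $F(S)=F(V\setminus S)$ for all $S$. Let $\mu$ be nondecreasing and subadditive, zero on $\varnothing$ and positive elsewhere. Then

$$\lambda_k/k\le h_k\le144\,k\,\lambda_k .$$

If $\mu$ is additive, then $\lambda_k\le h_k$. For every $k$ there is an example with additive $\mu$ and $h_k\ge k\lambda_k/4>0$.

Theorem 3 covers hypergraph cuts, submodular hypergraphs, and the symmetric vertex boundary studied in [JZ].

Min-max eigenvalues can also be defined using the Yang index, as in Zhang's conjecture, or using odd images of spheres. The genus gives the smallest of the three values and spheres give the largest [Z]. All our test sets are odd images of spheres, so the theorems hold for all three definitions. We do not claim the optimal dependence on $p$, and the extremal graphs are weighted.

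### Method

Section 2 decomposes $V$ by minimizing conductance plus a penalty on *the number of sparse cuts that a set contains*. This proves Theorems 1(a) and 3, and it reduces Theorem 1(b) to a statement about small-set expanders. Section 3 proves that statement using Morse theory. Section 4 builds the example for $p=1$ from a branching random walk indexed by a sphere.

## 2. A decomposition lemma

Let $F,\mu$ be as in Theorem 3. Then $F\ge0$. Put $\Phi=F/\mu$, and assume $h:=h_k>0$, since otherwise the upper bounds are trivial.

**Lemma 4.** Let $\psi:\{0,\dots,k-1\}\to[0,h/4]$ be nondecreasing. There are disjoint nonempty sets $B_i\subseteq V$ and integers $n_i\ge1$ with $\sum_in_i\le k-1$ that have the following two properties.

First, for every $S\subseteq V$,

$$\mu(S)\le\frac4hF(S)+3\sum_i\mu(S\cap B_i).\tag{1}$$

Second, for every partition $B_i=S\sqcup T$ there is an integer $0\le j\le n_i$ with

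$$F(S)+F(T)-F(B_i)\ge\mu(S)\big[\psi(n_i)-\psi(j)\big]+\mu(T)\big[\psi(n_i)-\psi(n_i-j)\big].\tag{2}$$

*Proof.* Let $N(B)$ be the largest number of disjoint nonempty subsets of $B$ with $\Phi<h$. The function $N$ is nondecreasing and is superadditive on disjoint sets. Also $N(V)\le k-1$.

Start with $R=V$. As long as $R$ has a nonempty subset with $\Phi\le h/4$, choose a nonempty $B\subseteq R$ minimizing

$$\Phi(B)+\psi(N(B)),$$

and remove $B$ from $R$. Let $B_i$ be the chosen sets, and put $n_i=N(B_i)$. Each minimum is at most $h/2$, so $\Phi(B_i)\le h/2$ and $n_i\ge1$. Superadditivity gives $\sum n_i\le k-1$.

By minimality, every $S\subseteq B_i$ satisfies

$$F(S)\ge\big[\Phi(B_i)+\psi(n_i)-\psi(N(S))\big]\mu(S)\ge\Phi(B_i)\mu(S).\tag{3}$$

Add the first inequality for $S$ and for $T$. Since $\mu(S)+\mu(T)\ge\mu(B_i)$ and $N(T)\le n_i-N(S)$, this gives (2) with $j=N(S)$.

Now let $S\subseteq V$ be arbitrary. Submodularity applied to $S$ and $V\setminus B_i$, together with symmetry, gives $F(S\setminus B_i)+F(B_i\setminus S)\le F(S)+F(B_i)$. By (3),

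$$F(S\setminus B_i)\le F(S)+\Phi(B_i)\big[\mu(B_i)-\mu(B_i\setminus S)\big]\le F(S)+\tfrac h2\mu(S\cap B_i).$$

Remove the sets $B_i$ from $S$ one at a time. For the final remainder $R$, the stopping rule gives

$$\tfrac h4\mu(S\cap R)\le F(S\cap R)\le F(S)+\tfrac h2\sum_i\mu(S\cap B_i).$$

Subadditivity of $\mu$ now gives (1). ∎

Sets that minimize conductance among their subsets are Lau's "cores", and their boundary inequality is used in [Li]. Related decompositions appear in [OT]. The new ingredient here is the penalty $\psi(N(B))$.

Call $\{f>t\}$ and $\{f<-t\}$, for $t\ge0$, the *level sets* of $f$. Say that $f$ is *balanced on* $B$ if every level set $S$ satisfies $\mu(S\cap B)\le\mu(B\setminus S)$.

**Lemma 5.** For each $B\subseteq V$ there is an odd continuous map $\pi_B:\mathbb R^V\to\mathbb R$ whose zeros are balanced on $B$. Consequently, every $\Sigma$ of genus at least $k$ contains a function balanced on all the $B_i$.

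*Proof.* Let $U$ be the set of $f$ with $\mu(B\cap\{f>0\})>\mu(B\cap\{f\le0\})$. Since $\mu$ is nondecreasing, $U$ is open and disjoint from $-U$, and every $f\notin U\cup(-U)$ is balanced on $B$. Take $\pi_B(f)=\operatorname{dist}(f,U^c)-\operatorname{dist}(-f,U^c)$. There are fewer than $k$ sets $B_i$, so the maps $\pi_{B_i}$ have a common zero on $\Sigma$. ∎

### Proof of Theorem 3

Let $S_1,\dots,S_k$ attain $h_k$. A level set $S$ of a function in the span of their indicators is a union of some of the $S_i$. Hence $F(S)\le h_k\sum_{S_i\subseteq S}\mu(S_i)$. This gives $\lambda_k\le kh_k$ in general, and $\lambda_k\le h_k$ for additive $\mu$.

For the upper bound, use $\psi(n)=\frac h4\cdot\frac n{n+1}$ in Lemma 4. For $n\ge1$ this formula gives $\psi(n)-\psi(n/2)\ge h/(24n)$.

For any sets $S,B$, submodularity and symmetry give

$$F(S\cap B)\le F(S)+F(B)-F(S\cup B),\qquad F(B\setminus S)\le F(S\cup B)+F(S).$$

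Thus $F(S\cap B)+F(B\setminus S)-F(B)\le2F(S)$.

Given $\Sigma$ of genus at least $k$, take $f\in\Sigma$ balanced on all the $B_i$, and let $S$ be a level set of $f$. Apply (2) to the partition $B_i=(S\cap B_i)\sqcup(B_i\setminus S)$. One of $j$ and $n_i-j$ is at most $n_i/2$, so $h\,\mu(S\cap B_i)\le48n_iF(S)$. Then (1) gives $h\,\mu(S)\le144kF(S)$. Integrating over the level sets proves the upper bound.

For sharpness, let $|V|=2k$, let $\mu$ be counting measure, and let $F(S)=1$ for $S\ne\varnothing,V$. Then $h_k\ge1/2$. Take a $k$-dimensional subspace of $\mathbb R^V$ whose nonzero vectors have at most $k-1$ zeros, such as the polynomials of degree less than $k$ on $2k$ real points. By compactness, there is $\varepsilon>0$ such that each of its unit vectors has at least $k+1$ entries of modulus at least $\varepsilon$. Truncation at $\pm\varepsilon$ gives an odd image of $S^{k-1}$ on which $F^L\le2\varepsilon$ and $\mu^L\ge(k+1)\varepsilon$. Thus $\lambda_k\le2/(k+1)$. ∎

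### The decomposition for graphs

From now on we work with graphs, and we apply Lemma 4 with

$$\psi(n)=\beta\sqrt{\log(1+n)},\qquad\beta=\frac h{4\sqrt{\log k}}.$$

**Lemma 6.** If $S\subseteq B_i$ and $0<\mu(S)\le\mu(B_i)/2$, then

$$\frac{w(S,B_i\setminus S)}{\mu(S)}\ge\frac{\beta\log\rho}{8\sqrt{\log(1+n_i)}},\qquad\text{where }\rho=\min\Big\{\frac{\mu(B_i)}{\mu(S)},\,1+n_i\Big\}\ge2.$$

*Proof.* Write $n=n_i$ and $T=B_i\setminus S$. The left side of (2) equals $2w(S,T)$. On the right side, use $\sqrt x-\sqrt y\ge(x-y)/(2\sqrt x)$ and $\mu(T)\ge(\rho-1)\mu(S)$. This gives

$$2w(S,T)\ge\frac{\beta\mu(S)}{2\sqrt{\log(1+n)}}\Big[\log\frac{1+n}{1+j}+(\rho-1)\frac j{1+n}\Big].$$

If $(1+j)/(1+n)\le\rho^{-1/2}$, the first term in the bracket is at least $\frac12\log\rho$. Otherwise $j\ge1$, so $j\ge(1+j)/2$. The second term is then at least $(\rho-1)/(2\sqrt\rho)=\sinh(\frac12\log\rho)\ge\frac12\log\rho$. ∎

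### Proof of Theorem 1(a)

The lower bound is contained in Theorem 3. Given $\Sigma$ of genus at least $k$, take $f\in\Sigma$ balanced on all the $B_i$. By Lemma 6, each level set $S$ of $f$ satisfies

$$\frac h{32\log_2k}\sum_i\mu(S\cap B_i)\le\sum_iw(S\cap B_i,B_i\setminus S)\le F(S).$$

By (1), $h\,\mu(S)\le(4+96\log_2k)F(S)$. Integrate over the level sets. ∎

## 3. The case p > 1

The mean value theorem, Hölder's inequality and $\sum_{y\ne x}w_{xy}\le\mu_x$ give

$$\mathcal E_1(|f|^p)\le p\,\mathcal E_p(f)^{1/p}\|f\|_p^{p-1}.\tag{4}$$

Suppose $v\ge0$ and every subset $S$ of the support of $v$ has $F(S)\ge\tau\mu(S)$. Integrating over the level sets of $v^p$ and using (4), we get

$$\tau\|v\|_p\le p\,\mathcal E_p(v)^{1/p}\qquad(p\ge1).\tag{5}$$

**Proposition 7.** There are absolute constants $n_0\ge16$ and $c_0>0$ with the following property. Let $1<p\le2$, $n\ge n_0$ and $\tau>0$. Suppose a graph satisfies $F(S)\ge\tau\mu(S)$ whenever $\mu(S)\le n^{-1/4}\mu(V)$. Put $a=c_0(p-1)\tau/\sqrt{\log n}$. Then

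$$Z=\{g:\ \|g\|_p=1,\ \mathcal E_p(g)\le a^p\}$$

has genus at most $n$.

*Proof.* Scale $w$ and $\mu$ together so that $\mu(V)=1$, and put $\delta=n^{-1/4}$. Suppose $\gamma(Z)>n$.

**Step 1: truncation.** Let $g\in Z$. The support of $v=(|g|-1/\delta)_+$ has measure at most $\delta$, so (5) gives $\|v\|_p\le2a/\tau$. On $\{|g|>2/\delta\}$ we have $|g|\le2v$. For small $c_0$, this set therefore carries at most $1/4$ of the mass of $|g|^p$. So does $\{|g|<1/4\}$. Hence at least half of the mass lies on $\{1/4\le|g|\le2/\delta\}$.

For $j\in\mathbb Z$ put

$$T_jg=\tfrac12\operatorname{sgn}(g)\min\{(2^{-j}|g|-1)_+,\,1\}.$$

Each $T_jg$ is a nondecreasing function of $g$, and $\sum_j2^{j+1}T_jg=g$. Therefore $\sum_j2^{jp}\mathcal E_p(T_jg)\le a^p/2$.

Let $I$ be the set of integers in $[-3,\log_2(1/\delta)]$. The mass estimate gives

$$\sum_{j\in I}2^{jp}\|T_jg\|_2^2\ge\frac14\sum_{j\in I}2^{jp}\mu(|g|\ge2^{j+1})\ge\frac14\cdot\frac{4^{-p}}2\ge\frac1{128}.$$

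So some $j\in I$ satisfies

$$\mathcal E_p(T_jg)<128\,a^p\|T_jg\|_2^2.\tag{6}$$

**Step 2: a critical point with many nonpositive directions.** This step follows the idea of Morse index estimates for min-max critical points [LS].

Let $\chi$ be a smooth even convex function on $(-1,1)$ that vanishes on $[-\frac12,\frac12]$ and tends to infinity at $\pm1$. Put $\kappa=256$ and

$$\Psi(t)=\frac{a^2}p\big[(1+t^2/a^2)^{p/2}-1\big]\le a^{2-p}|t|^p.$$

Define a smooth even function on $(-1,1)^V$ by

$$J(f)=\sum_ew_e\Psi(\nabla_ef)-\frac{\kappa a^2}2\|f\|_2^2+\sum_x\mu_x\chi(f(x)).$$

By (6) and compactness, there is $\varepsilon>0$ such that $\min_{j\in I}J(T_jg)\le-\varepsilon$ for all $g\in Z$. By Sard's theorem we may take $-\varepsilon$ to be a regular value. Then $Y=\{J\le-\varepsilon\}$ is a compact symmetric manifold with boundary, and $0\notin Y$.

The set $Z$ is covered by $|I|$ compact symmetric sets, each with an odd map to $Y$. For large $n_0$ it follows that

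$$\gamma(Y)>n/|I|\ge d:=\lceil16\sqrt n\,\rceil.$$

We claim that $J$ has a critical point $f\in Y$ whose Hessian is nonpositive on a subspace of dimension $d$. Suppose not. Having fewer than $d$ nonpositive eigenvalues is an open condition, and the critical set in $Y$ is compact. So a $C^2$-small perturbation of $J$ on $Y/\{\pm1\}$, unchanged near the boundary, is a Morse function with all indices less than $d$. By Morse theory, $Y/\{\pm1\}$ has the homotopy type of a CW complex of dimension less than $d$. By cellular approximation, the classifying map of the double cover $Y\to Y/\{\pm1\}$ deforms into $\mathbb{RP}^{d-1}$. It lifts to an odd map $Y\to S^{d-1}$, which contradicts $\gamma(Y)>d$.

Let $H:V\to\mathbb R^d$ have as coordinates an $L^2(\mu)$-orthonormal basis of this subspace. Put $u=|H|^2$, so $\|u\|_1=d$. For an edge $e=xy$, write $\bar u_e=(u(x)+u(y))/2$, and define $\bar f_e$ likewise. Note that

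$$|\nabla_eu|\le2\sqrt{\bar u_e}\,|\nabla_eH|.\tag{7}$$

**Step 3: a gradient estimate for $H$.** Put $s_e=(1+(\nabla_ef)^2/a^2)^{1/2}\ge1$ and $c_e=w_es_e^{p-2}\le w_e$. Differentiation gives

$$w_e\Psi'(\nabla_ef)=c_e\nabla_ef,\qquad w_e\Psi''(\nabla_ef)\ge(p-1)c_e.$$

Summing the Hessian inequality over the coordinates of $H$, and using $\chi''\ge0$, we get

$$Q:=\sum_ec_e|\nabla_eH|^2\le\frac{\kappa a^2d}{p-1}.$$

The derivative of $J$ at $f$ in the direction $fu$ is zero. Since $|f|\le1$ and $f\chi'(f)\ge0$, this gives

$$\sum_ec_e\nabla_ef\,\nabla_e(fu)\le\kappa a^2d.$$

Let $X=\sum_ec_e\bar u_e(\nabla_ef)^2$. We have $\nabla_e(fu)=\bar u_e\nabla_ef+\bar f_e\nabla_eu$, so (7) and Cauchy–Schwarz yield $X\le\kappa a^2d+2\sqrt{XQ}$. Hence

$$X\le2\kappa a^2d+4Q\le\frac{6\kappa a^2d}{p-1}.$$

Since $2-p\le p$,

$$\sum_ew_es_e^{2-p}\bar u_e\le\sum_ew_es_e^p\bar u_e=\sum_ec_e\bar u_e+\frac X{a^2}\le\frac{7\kappa d}{p-1}.$$

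Combining this with the bound on $Q$ by Cauchy–Schwarz gives

$$\sum_ew_e\sqrt{\bar u_e}\,|\nabla_eH|\le\frac{3\kappa ad}{p-1}.\tag{8}$$

**Step 4: Gaussian rounding.** This is a smooth version of the rounding in [LRTV]. Let $\hat H=H/|H|$, taken to be any unit vector where $H=0$. Let $\xi$ be a standard Gaussian vector in $\mathbb R^d$, let $t=\sqrt{2\log d}$, and put

$$v(x)=u(x)\exp\big(t\langle\xi,\hat H(x)\rangle-t^2/2\big).$$

With $s=\delta^{-2}\|\sqrt v\|_1^2$, Markov's inequality gives $\mu(v>s)\le\delta$. Also $v\le(v-s)_++\sqrt{sv}$. Applying (5) with exponent $1$ to $(v-s)_+$, we get

$$\|v\|_1\le\mathcal E_1(v)/\tau+\|\sqrt v\|_1^2/\delta.\tag{9}$$

We take expectations of the three terms. First, $\mathbb E\|v\|_1=d$.

Next, put $r_{xy}=\langle\hat H(x),\hat H(y)\rangle$. By convexity, $e^{-t^2(1-r)/4}\le e^{-t^2/4}+|r|$ for $|r|\le1$. By orthonormality, $\sum_{x,y}\mu_x\mu_y\langle H(x),H(y)\rangle^2=d$. Therefore

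$$\mathbb E\|\sqrt v\|_1^2=\sum_{x,y}\mu_x\mu_y|H(x)||H(y)|\,e^{-t^2(1-r_{xy})/4}\le de^{-t^2/4}+\sqrt d=2\sqrt d\le\frac{\delta d}2.$$

Finally, by Pinsker's inequality, two Gaussian densities with identity covariance have $L^1$ distance at most the distance between their means. For $e=xy$ we also have $|H(x)||H(y)||\nabla_e\hat H|^2\le|\nabla_eH|^2$. With (7), these facts give

$$\mathbb E|\nabla_ev|\le|\nabla_eu|+t\min\{u(x),u(y)\}\,|\nabla_e\hat H|\le(2+t)\sqrt{\bar u_e}\,|\nabla_eH|.$$

Now (8) and (9) yield $\tau\le6\kappa(2+t)a/(p-1)\le Cc_0\tau$. This is a contradiction for small $c_0$. ∎

### Proof of Theorem 1(b)

Let $1<p\le2$, and let $\mathcal E_p^i$ denote the energy of the subgraph induced on $B_i$. Put $a=c(p-1)\beta$ with $c$ small. We claim that there are odd continuous maps $\pi_i:\mathbb R^V\to\mathbb R^{n_i}$ such that

$$\pi_i(f)=0\quad\Longrightarrow\quad a^p\|f1_{B_i}\|_p^p\le\mathcal E_p^i(f).\tag{10}$$

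If $n_i<n_0$, use $\pi_{B_i}$ from Lemma 5, padded with zeros. By Lemma 6, subsets of at most half the measure of $B_i$ have expansion at least a constant times $\beta$ in the induced subgraph. Apply (5) there to $f_+$ and $f_-$. Since $\mathcal E_p^i(f_+)+\mathcal E_p^i(f_-)\le\mathcal E_p^i(f)$, this gives (10).

If $n_i\ge n_0$, Lemma 6 shows that the induced subgraph satisfies the hypothesis of Proposition 7 with $n=n_i$ and $\tau=\beta\sqrt{\log n_i}/64$. So there is an odd continuous map $Z\to\mathbb R^{n_i}\setminus\{0\}$. Extend it to the unit sphere of $L^p(B_i)$ by Tietze's theorem, take the odd part, and extend homogeneously. Composing with restriction to $B_i$ gives $\pi_i$. This proves the claim.

Since $\sum n_i<k$, every $\Sigma$ of genus at least $k$ contains a common zero $f$ of the $\pi_i$. Put $\sigma=\mathcal E_p(f)^{1/p}/\|f\|_p$. Integrate (1) over the level sets of $|f|^p$, and use (4) and (10). The result is

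$$1\le4p\sigma/h+3(\sigma/a)^p.$$

Hence $\sigma\ge\min\{h/16,\,a/6\}$, which proves (b) for $p\le2$.

For $p>2$, apply the odd map $f\mapsto g=\operatorname{sgn}(f)|f|^{p/2}$. As in (4), Hölder's inequality gives $\mathcal E_2(g)\le\frac{p^2}4\mathcal E_p(f)^{2/p}\|f\|_p^{p-2}$. Thus $\lambda_{k,2}^{1/2}\le\frac p2\lambda_{k,p}^{1/p}$, and (b) follows from the case $p=2$. ∎

## 4. Sharpness

For Theorem 2(a), we construct a weighted hypercube with $\mu(V)=1$ such that

$$F(S)\ge\mu(S)\log\frac1{\mu(S)}\quad\text{for all nonempty }S,\qquad\text{and}\qquad\lambda_{m,1}\le630.\tag{11}$$

Among $k$ disjoint sets, one has measure at most $1/k$, so (11) gives $h_k\ge\log k$. Multiplying all edge weights by a small constant then enforces $\sum_{y\ne x}w_{xy}\le\mu_x$ without changing $h_k/\lambda_{m,1}$. Positivity of $\lambda_{m,1}$ follows from Theorem 1(a). It therefore suffices to prove (11).

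### 4.1 A branching random walk on a sphere

Choose $n$ so large that $m\sqrt{2\log(2n)/n}\le1$ and $2\sqrt{m/n}\le1/25$. Let $\Theta=\{\theta\in\mathbb R^m:\|\theta\|_\infty=1\}$. Let $[\cdot]$ denote coordinatewise rounding to the nearest integer, with ties broken toward zero. This is an odd map.

Let $\mathcal H$ be a Euclidean space with one orthonormal basis vector for each level $l\in\{1,\dots,n\}$ and each pair $\pm v$ in $[2^l\Theta]$. Label the signed basis vectors so that $e_{l,-v}=-e_{l,v}$. Put

$$e_l(\theta)=e_{l,[2^l\theta]},\qquad P_\theta=\frac1{\sqrt n}\sum_{l=1}^ne_l(\theta).$$

The unit vector $P_\theta$ is odd in $\theta$ and takes finitely many values.

As in proofs of Kolmogorov's superposition theorem, different levels have different breakpoints. This makes the sequences $(e_l(\theta))_l$ behave like paths in a tree, up to $m$ exceptions.

**Lemma 8.**

(i) If $e_r(\theta)=e_r(\theta')$, then $e_l(\theta)=e_l(\theta')$ for all but at most $m$ levels $l\le r$.

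(ii) If $\|\theta-\theta'\|_\infty<2^{-n-1}$, then $|P_\theta-P_{\theta'}|\le1/25$.

*Proof.* If $[2^l\theta_i]\ne[2^l\theta_i']$, the closed interval between $\theta_i$ and $\theta_i'$ contains an odd multiple of $2^{-l-1}$. Different levels require different points.

In (i), the points for $l<r$ are multiples of $2^{-r}$. The interval lies in some $2^{-r}[q-\frac12,q+\frac12]$ with $q\in\mathbb Z$, which contains only one such multiple. In (ii), the points are multiples of $2^{-n-1}$, and the interval contains at most one. In both cases each of the $m$ coordinates accounts for at most one exceptional level. In (ii) this gives $|P_\theta-P_{\theta'}|\le2\sqrt{m/n}$. ∎

Choose $\theta^1,\dots,\theta^D\in\Theta$ such that each $P_\theta$ equals $\pm P_{\theta^j}$ for exactly one $j$. Write $P_j=P_{\theta^j}$, and define seminorms on $\mathcal H$ by

$$W_j(y)=\frac1{\sqrt n}\Big(\max_{r\le n}\Big|\sum_{l\le r}\langle e_l(\theta^j),y\rangle\Big|+m\max_{l\le n}|\langle e_l(\theta^j),y\rangle|\Big).$$

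Let $\xi$ be a standard Gaussian vector in $\mathcal H$. Doob's $L^2$ inequality and the standard bound for Gaussian maxima give

$$\mathbb EW_j(\xi)\le2+m\sqrt{2\log(2n)/n}\le3.$$

### 4.2 An entropy inequality

Write $\operatorname{Ent}g=\mathbb E[g\log g]-\mathbb Eg\log\mathbb Eg$. In this subsection, expectations are with respect to standard Gaussian measure. Call $g$ *regular* if it is smooth, is bounded above and away from zero, and has bounded derivatives.

We use two facts about a standard Gaussian vector $\eta$. The first is Royen's correlation inequality [R]: for closed symmetric convex sets $K_i$,

$$\Pr\Big(\eta\in\bigcap_iK_i\Big)\ge\prod_i\Pr(\eta\in K_i).$$

The second is that, for regular $g$ with $\mathbb Eg=1$ and a compact convex set $K$ of positive measure,

$$\operatorname{Ent}g\le-\log\Pr(\eta\in K)+\mathbb E\max_{y\in K}\langle\nabla g(\eta),\eta-y\rangle.\tag{12}$$

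We derive (12) by the method of [BL]. Put $g_t(z)=\max_{y\in K}g\big(\frac{z-ty}{1-t}\big)$. Then $g_t((1-t)x+ty)\ge g(x)1_K(y)$. The Prékopa–Leindler inequality for the Gaussian measure gives

$$\mathbb Eg_t\ge\big(\mathbb Eg^{1/(1-t)}\big)^{1-t}\Pr(\eta\in K)^t.$$

Equality holds at $t=0$, and comparing right derivatives there gives (12).

**Lemma 9.** Let $g$ be regular on $\mathcal H$, and suppose $\nabla g=\sum_ja_jP_j$ for bounded continuous functions $a_j$. Then

$$\frac{|\mathbb E\nabla g|^2}{\mathbb Eg}\le\sum_j\mathbb E\big[(4W_j+50)|a_j|\big].$$

*Proof.* Normalize so that $\mathbb Eg=1$, and put $b=\mathbb E\nabla g=\mathbb E[g(\xi)\xi]$.

We select indices greedily. Let $L$ be the span of all $e_l(\theta^j)$ with $j$ selected, and let $\Pi$ be the orthogonal projection onto $L$. Initially $L=0$. As long as some $j$ has $|\langle b,P_j-\Pi P_j\rangle|>2$, select it. The vector $P_j-\Pi P_j$ has norm at most one, lies in the new $L$, and is orthogonal to the old $L$. So each selection increases $|\Pi b|^2$ by more than $4$. The process stops after $d\le|\Pi b|^2/4$ selections, and then

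$$|b-\Pi b|^2=\sum_j\mathbb E[a_j]\,\langle b,P_j-\Pi P_j\rangle\le2\sum_j\mathbb E|a_j|.\tag{13}$$

If $d=0$ we are done. Otherwise let

$$K=\{y\in L:\ W_j(y)\le6\text{ for all selected }j\}.$$

This set is compact and convex. By Markov's and Royen's inequalities, $\Pr(\Pi\xi\in K)\ge2^{-d}$.

We claim that every $j$, selected or not, satisfies

$$|\langle\Pi P_j,x\rangle|\le W_j(x)\quad(x\in\mathcal H),\qquad|\langle\Pi P_j,y\rangle|\le12\quad(y\in K).\tag{14}$$

Since $L$ is a coordinate subspace, $\Pi P_j=n^{-1/2}\sum_{l\in A}e_l(\theta^j)$, where $A=\{l:e_l(\theta^j)\in L\}$. We may assume $A\ne\varnothing$. Let $r=\max A$. Then $e_r(\theta^j)=e_r(\theta')$, where $\theta'=\pm\theta^i$ for some selected $i$. Let $A_0=\{l\le r:e_l(\theta^j)=e_l(\theta')\}$. We have $A_0\subseteq A\subseteq\{1,\dots,r\}$, and by Lemma 8(i) the set $A_0$ omits at most $m$ of these $r$ levels.

So the sum over $A$ is a partial sum with at most $m$ terms deleted, which gives the first bound in (14). For $y\in K$, the levels in $A_0$ contribute at most $W_i(y)\le6$. There are at most $m$ levels in $A\setminus A_0$, and each contributes at most $6/m$ by the definition of $K$. This proves (14).

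Let $\bar g=\mathbb E[g\mid\Pi\xi]$, regarded as a function on $L$. Its gradient is $\sum_j\mathbb E[a_j\mid\Pi\xi]\,\Pi P_j$. The variational inequality $\operatorname{Ent}\bar g\ge\mathbb E[\bar g\varphi]-\log\mathbb Ee^\varphi$, with $\varphi=\langle\Pi b,\cdot\rangle$, gives $\operatorname{Ent}\bar g\ge\frac12|\Pi b|^2$. Hence (12) and (14) give

$$\tfrac12|\Pi b|^2\le d\log2+\sum_j\mathbb E\big[(W_j+12)|a_j|\big].$$

Since $d\log2\le\frac14|\Pi b|^2$, we get $|\Pi b|^2\le\sum_j\mathbb E[(4W_j+48)|a_j|]$. Add (13). ∎

**Lemma 10.** There are functions $\omega_j\ge0$ on $\mathcal H$ with $\mathbb E\omega_j\le62$ such that all $g$ and $a_j$ as in Lemma 9 satisfy

$$\operatorname{Ent}g\le\sum_j\mathbb E\big[\omega_j|a_j|\big].$$

*Proof.* Let $\eta,\zeta$ be independent standard Gaussian vectors in $\mathcal H$, and put $\xi_t=\sqrt{1-t}\,\eta+\sqrt t\,\zeta$. Differentiating entropy along the heat flow gives the standard identity

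$$\operatorname{Ent}g=\frac12\int_0^1\mathbb E_\eta\frac{|\mathbb E_\zeta\nabla g(\xi_t)|^2}{\mathbb E_\zeta g(\xi_t)}\,dt.$$

Apply Lemma 9 to $\zeta\mapsto g(\xi_t)$, whose gradient has coefficients $\sqrt t\,a_j(\xi_t)$. The integrand is at most $t^{-1/2}\sum_j\mathbb E[(4W_j(\zeta)+50)|a_j(\xi_t)|]$. Each $\xi_t$ is standard Gaussian, so the lemma holds with

$$\omega_j(x)=\int_0^1\mathbb E\big[4W_j(\zeta)+50\mid\xi_t=x\big]\,\frac{dt}{2\sqrt t}.\qquad∎$$

### 4.3 Proof of Theorem 2(a)

Let $V=\{\pm1\}^D$. Given $\xi$, choose $z\in V$ with independent coordinates whose means are $\tanh\langle P_j,\xi\rangle$. Let $\mu$ be the law of $z$. Write $x^{(j)}$ for $x$ with coordinate $j$ flipped, and give the edge $\{x,x^{(j)}\}$ the weight

$$\mathbb E\Big[(1+\omega_j(\xi))\,1_{\{z\in\{x,x^{(j)}\}\}}\Big].$$

Then

$$\mathcal E_1(f)=\sum_j\mathbb E\big[(1+\omega_j(\xi))\,|f(z)-f(z^{(j)})|\big].$$

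In particular, each coordinate function satisfies $\mathcal E_1(z_j)\le126$.

**Isoperimetry.** Let $f:V\to(0,\infty)$, and put $g(\xi)=\mathbb E[f(z)\mid\xi]$. The chain rule for entropy is

$$\operatorname{Ent}_\mu f=\mathbb E\operatorname{Ent}(f\mid\xi)+\operatorname{Ent}g.$$

On a two-point probability space, the entropy of a positive function is at most the difference $\Delta$ of its two values. Indeed, the function is a constant plus $\Delta$ times an indicator, $\operatorname{Ent}$ is subadditive and homogeneous, and indicators have entropy at most $1$. Tensorization of entropy for the product measure given $\xi$ therefore bounds the first term by $\sum_j\mathbb E|f(z)-f(z^{(j)})|$.

The function $g$ is the multilinear extension of $f$ evaluated at $(\tanh\langle P_j,\xi\rangle)_j$. It is regular, and $\nabla g=\sum_ja_jP_j$ with $|a_j|\le\mathbb E\big[|f(z)-f(z^{(j)})|\,\big|\,\xi\big]$. Applying Lemma 10 to the second term, we obtain

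$$\operatorname{Ent}_\mu f\le\mathcal E_1(f).$$

Letting $f$ decrease to $1_S$ gives the first half of (11).

**The eigenvalue.** For $\theta\in\Theta$, define the function $z_\theta=\pm z_j$ on $V$, where $P_\theta=\pm P_j$ with the same sign. Let $f_\theta$ be the average of $z_{\theta'}$ over $\theta'\in\Theta$, with density proportional to $(2^{-n-1}-\|\theta-\theta'\|_\infty)_+$ with respect to surface measure. The map $\theta\mapsto f_\theta$ is odd and continuous. By convexity, $\mathcal E_1(f_\theta)\le126$.

Since $\mathbb E[z_{\theta'}\mid\xi]=\tanh\langle P_{\theta'},\xi\rangle$ and $\tanh$ is 1-Lipschitz, Lemma 8(ii) gives

$$\|f_\theta\|_1\ge\mathbb E\big|\mathbb E[f_\theta\mid\xi]\big|\ge\mathbb E|\tanh\langle P_\theta,\xi\rangle|-\frac1{25}\ge\frac15.$$

The last step uses $\tanh(1)\Pr(|\langle P_\theta,\xi\rangle|\ge1)>0.24$.

Thus $\{f_\theta:\theta\in\Theta\}$ is an odd image of $S^{m-1}$ that avoids zero, and $\mathcal E_1(f)\le630\|f\|_1$ on it. Hence $|V|\ge m$ and $\lambda_{m,1}\le630$. This proves (11). ∎

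### 4.4 Proof of Theorem 2(b)

Let $X$ be uniform on $V=\{\pm1\}^{k\times n}$. Obtain $Y$ from $X$ by resampling each coordinate independently with probability $\varepsilon=1/\log_2k$. Let $\mu$ be uniform, and let $w_{xy}=\Pr(X=x,Y=y)$.

Hypercontractivity [O, Chapter 9] gives

$$\Pr(X\in S,\,Y\in S)\le\mu(S)^{2/(2-\varepsilon)}\le\mu(S)^{1+\varepsilon/2}.$$

Applying this to a set of measure at most $1/k$ shows that $h_k\ge1-2^{-1/2}$.

Consider the $k$-dimensional space of functions $f_\alpha(x)=n^{-1/2}\sum_{i,j}\alpha_ix_{ij}$, with $\alpha\in\mathbb R^k$. By the central limit theorem with convergence of moments, $\mathcal E_p(f_\alpha)/\|f_\alpha\|_p^p\to\frac12(2\varepsilon)^{p/2}$ as $n\to\infty$, uniformly over unit vectors $\alpha$. So $\lambda_{k,p}^{1/p}\le\sqrt{2/\log_2k}$ for large $n$, and $\lambda_{k,p}>0$ by Theorem 1(b). The claim follows. ∎
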